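# Generic smooth functions over arbitrary o-minimal structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grigoriev and Le Gal showed that the real field expanded by a generic restricted $C^\infty$ function is o-minimal. We prove this with the real field replaced by any o-minimal expansion of it in a countable language, both for Baire-generic functions and for almost all functions. Model completeness and growth bounds are preserved. The proof gives an explicit criterion on Taylor coefficients that is valid over every o-minimal expansion of the real field. We also show that Baire-generic smooth functions, all restricted analytic functions, and the restricted flows of vector fields built from them generate a polynomially bounded o-minimal structure.

## 1. Introduction

Put $I=[-1,1]$. To *restrict* a function on $\mathbb R^n$ means to replace it by $0$ outside $I^n$.

### Known results

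Grigoriev [Gr] showed that the real field expanded by the restricted derivatives of a Baire-generic $f\in C^\infty(\mathbb R^n)$ is model complete and o-minimal. He indicated the extension to countably many functions. He also noted that his motivating problems in control theory need flows of generic vector fields, which his theorem does not cover.

Le Gal [LG] found an explicit generic condition implying o-minimality, *strong transcendence*: the Taylor coefficients at any finite set of points are algebraically independent, with finitely many exceptions. He also obtained in this way o-minimal structures that are incompatible with $\mathbb R_{\rm an}$. Related constructions give o-minimal structures without smooth cell decomposition (Le Gal and Rolin [LR]) and with a nowhere smooth definable function (Guénet [Gu]).

These theorems all start from the real field. One can afterwards add Pfaffian functions [Sp]. The proofs in [LG, LR, Gu] use quasianalytic algebras, following Rolin, Speissegger and Wilkie [RSW], and an arbitrary o-minimal structure comes with no such algebras.

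### New results

Let $S$ be an o-minimal expansion of the real ordered field, in a language $L$. Unless stated otherwise, *definable* means definable in $S$ with parameters. *Independence* and the rank $\operatorname{rk}$ refer to the definable closure $\operatorname{dcl}$ of $S$.

Smooth functions are the main case, but the proofs allow a little more. Call $f:\mathbb R^n\to\mathbb R$ *smooth modulo $S$* if for every $k$ there is a $\emptyset$-definable $g_k$ such that $f^{[k]}=f-g_k$ is $C^k$. Fix such $g_k$, taking $g_k=0$ for smooth $f$, and put $D^\alpha f=\partial^\alpha f^{[|\alpha|]}$. Then
$$D^\alpha f-\partial^\alpha f^{[k]}\ \text{ is $\emptyset$-definable for } k\ge|\alpha|. \tag{1}$$
For a family $F=(f_\lambda:\mathbb R^{n_\lambda}\to\mathbb R)_{\lambda\in\Lambda}$ of such functions, let $S_F$ be the expansion of $S$ by all the restricted $D^\alpha f_\lambda$. It has the same definable sets as the expansion by the restricted $f_\lambda$.

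**Definition.** $F$ is *free over $S$* if, for every finite set $B$ of pairs $(\lambda,b)$ with $b\in I^{n_\lambda}$, the family
$$\big(D^\alpha f_\lambda(b)\big)_{(\lambda,b)\in B,\ \alpha\in\mathbb N^{n_\lambda}}$$
becomes independent after finitely many members are deleted.

For one smooth function of one variable over the real field, this is Le Gal's condition.

**Theorem 1.** *Let $S$ be any o-minimal expansion of the real field, and let $F$ be free over $S$.*

*(a) $S_F$ is o-minimal.*

*(b) Every $S_F$-definable function $\mathbb R\to\mathbb R$ is bounded near $+\infty$ by an $S$-definable function. If $S$ is polynomially bounded, then $S$ and $S_F$ define the same power functions.*

For countable $\Lambda$, let $\mathcal F=\prod_\lambda C^\infty(\mathbb R^{n_\lambda})$ with its Fréchet topology. Call a subset of $\mathcal F$ *large* if it contains a Borel set that is comeagre, is prevalent in the sense of [HSY], and has measure one for every Gaussian measure on $\mathcal F$ with full support.

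**Theorem 2.** *Let $L$ and $\Lambda$ be countable. For a large set of $F\in\mathcal F$:*

*(a) $F$ is free over $S$, so Theorem 1 applies.*

*(b) If $\operatorname{Th}(S)$ is model complete, then so is $\operatorname{Th}(S_F)$.*

*The same holds with $F_0+F$ in place of $F$, for any fixed family $F_0$ that is smooth modulo $S$.*

Grigoriev's Theorems A and B are the Baire category statement for the real field. Here $S$ need not be polynomially bounded or have smooth cell decomposition. The countability of $L$ cannot simply be dropped (Remark 5.1).

**Corollary 3.** *Let $L$ be countable.*

*(a) $S$ has an o-minimal expansion defining a function on $I$ that is $C^\infty$ on no subinterval.*

*(b) $S$ has $2^{2^{\aleph_0}}$ o-minimal expansions, no two of which have a common o-minimal expansion. In particular, $S$ is not maximal.*

The language of $\mathbb R_{\rm an}$ is uncountable. A different and much shorter argument handles it, and also supplies the flows missing from [Gr].

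**Theorem 4.** *For a comeagre set of $F\in\mathcal F$ there is a polynomially bounded o-minimal expansion of $\mathbb R_{\rm an}$ with the following property. Every function obtained from the $f_\lambda$ and real analytic functions by finitely many differentiations, compositions, and passages from a vector field to its flow is definable on each compact box in its domain. This structure remains o-minimal when $\exp$ is added.*

Section 6 applies this to Carnot–Carathéodory distances, the problem that motivated [Gr].

**Credit for methods.** Divided differences are used as in [GY, Gr], and the independence condition is modelled on [LG]. Section 3 follows Gabrielov's scheme of fibre cutting and complementation [Ga, DS]. The new step is Section 2. It turns independence of Taylor coefficients into transversality to definable manifolds, and this replaces quasianalyticity and resolution of singularities. Theorem 4 rests on [RSW] and on a Baire category form of Mandelbrojt's theorem [Ma] that a smooth function is a sum of two quasianalytic ones.

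**Standard facts.** From [vdD] we use definable choice, the fibre dimension formula, the inequality $\dim(\overline Y\setminus Y)<\dim Y$, and $C^k$ cell decomposition over a given parameter set. A $C^k$ cell is a $C^k$ submanifold, and is $C^k$ diffeomorphic to some $\mathbb R^e$ by a map definable over the same parameters. The least dimension of a $C$-definable set containing a tuple $v$ is $\operatorname{rk}(v/C)$.

For arbitrary sets, $\dim$ is Hausdorff dimension, with $\dim\emptyset=-1$. Submanifolds are embedded and of pure dimension.

## 2. Generic charts

In Sections 2–4, $F$ is free over $S$.

A *term* in $x=(x_1,\dots,x_q)\in I^q$ is a function $D^\alpha f_\lambda(z_1,\dots,z_{n_\lambda})$, where each $z_j$ is a variable $x_i$ or a constant in $I$. A map on $I^q$ is *basic* if it has the form $G(x,\tau(x))$, with $G$ definable and $\tau$ a finite tuple of terms. A *basic set* is the preimage of a definable set under a basic map. The basic subsets of $I^q$ form a Boolean algebra.

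For nonempty lists $Z_1,\dots,Z_n$ of real nodes, with repetitions allowed, let $[Z_1;\dots;Z_n]u$ be the divided difference of $u:\mathbb R^n\to\mathbb R$ with nodes $Z_j$ in the $j$th variable. The *Newton coefficients* $\Delta^\alpha$, for $0\le\alpha_j<|Z_j|$, are the divided differences that use the first $\alpha_j+1$ entries of each $Z_j$. The following facts are classical. They follow from the one-variable formulas [dB], applied in each variable.

**(D1)** If $u$ is $C^k$, then $\Delta^\alpha$ is a $C^{k-|\alpha|}$ function of the nodes, and depends linearly and continuously on $u$. Its derivative in a node is the divided difference with that node repeated once more. If all nodes in each $Z_j$ equal $b_j$, then $\Delta^\alpha=\partial^\alpha u(b)/\alpha!$.

**(D2)** For each pattern of coincidences among the nodes, $\Delta^\alpha$ is a linear combination of the values $\partial^\beta u(z)$ for which $z_j$ occurs more than $\beta_j$ times in $Z_j$. The coefficients are rational functions of the nodes over $\mathbb Q$.

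**(D3)** Conversely, by Newton's interpolation formula, each such value $\partial^\beta u(z)$ is a polynomial over $\mathbb Q$ in the nodes and the Newton coefficients.

Consider a divided difference of $f_\lambda^{[k]}$ whose nodes are variables $x_i$ or constants in $I$. For large $k$ it is $C^1$ on $\mathbb R^q$. By (1), (D1) and (D2), it and its first derivatives are basic on $I^q$.

**Lemma 2.1.** *Let $A\subseteq I^q$ be basic and $a\in I^q$. There are a finite set $C\subseteq\mathbb R$ containing the coordinates of $a$, a $C^1$ map $h:\mathbb R^q\to\mathbb R^p$, and a $C$-definable $X\subseteq I^q\times\mathbb R^p$ such that:*

- *$h$ and $dh$ are basic on $I^q$;*
- *$A=\Phi^{-1}(X)$, where $\Phi(x)=(x,h(x))$;*
- *$h(a)$ is independent over $C$.*

*Proof.* Write $A=\{x\in I^q:(x,\tau(x))\in X_0\}$. Let $C_0$ be a finite set containing the coordinates of $a$, the constants in $\tau$, and parameters for $X_0$. Let $m$ exceed the orders of all derivatives in $\tau$. Call $(\lambda,z(a))$ the *base* of the term $D^\beta f_\lambda(z(x))$, and let $B$ be the set of bases of the terms in $\tau$.

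Let $U$ be the family of all $D^\alpha f_\lambda(b)$ with $(\lambda,b)\in B$. Let $U_N$ be the finite subfamily with all $\alpha_j<N$. Choose a finite subfamily $E$ such that $U\setminus E$ is independent. The number $\operatorname{rk}(C_0\cup E\,/\,U_N\setminus E)$ is nonincreasing in $N$. Fix $N\ge m$ such that $E\subseteq U_N$ and this number has reached its final value $r$. Put $C=C_0\cup U_N$.

For $N'>N$ let $V=U_{N'}\setminus U_N$. Computing the rank of $V\cup C_0\cup E$ over $U_N\setminus E$ in two ways gives
$$|V|+r=r+\operatorname{rk}(V/C).$$
So $U\setminus U_N$ is independent over $C$.

For $(\lambda,b)\in B$, let $Z_j(x)$ consist of $b_j$ repeated $N$ times, followed by each variable $x_i$ with $a_i=b_j$ repeated $m$ times. Let $\Delta^\alpha_{\lambda,b}(x)$ be the corresponding Newton coefficients of $f_\lambda^{[k]}$, with $k$ large. By (1) and (D1),
$$\alpha!\,\Delta^\alpha_{\lambda,b}(a)-D^\alpha f_\lambda(b)\in\operatorname{dcl}(C_0).$$
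The coefficients with all $\alpha_j<N$ do not depend on $x$, and they lie in $\operatorname{dcl}(C)$. Let $h$ list all the others. Then $h(a)$ is independent over $C$.

In a term with base $(\lambda,b)$, each argument $z_j$ occurs at least $m$ times in $Z_j$. By (1) and (D3), the term is a $C$-definable function of $(x,h(x))$. This gives $X$. ∎

We call these data a *chart for $A$ at $a$*. Part (ii) of the next lemma is a form of the generic validity of Whitney's condition (a); compare [DM].

**Lemma 2.2.** *Let $a\in\operatorname{dcl}(C)^q$, and let $v\in\mathbb R^p$ be independent over $C$.*

*(i) Let $Z\subseteq\mathbb R^q\times\mathbb R^p$ be $C$-definable, with fibres $Z_w=\{x:(x,w)\in Z\}$. If $(a,v)\in\overline Z$, then $a\in\overline{Z_w}$ for all $w$ near $v$.*

*(ii) Let $Y\subseteq\mathbb R^q\times\mathbb R^p$ be a $C$-definable $C^1$ submanifold, and let $h$ be any $C^1$ map with $h(a)=v$. Then $\Phi(x)=(x,h(x))$ is transverse to $Y$ on a neighbourhood of $a$.*

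*Proof.* (i) The function $\delta(w)=\min(1,\operatorname{dist}(a,Z_w))$ is $C$-definable. By independence, $v$ lies in an open cell on which $\delta$ is continuous and is either everywhere positive or identically zero. Since $(a,v)\in\overline Z$, continuity gives $\delta(v)=0$.

(ii) Fix a rational $\varepsilon>0$ and a standard basis vector $e_i$ of $\mathbb R^p$. Let $Z$ be the $C$-definable set of $y\in Y$ such that $T_yY$ contains no vector $(\xi,e_i)$ with $|\xi|_\infty<\varepsilon$. We claim that $(a,v)\notin\overline Z$.

Otherwise, (i) and definable choice give an open box $U$ and a definable $\gamma:U\times(0,1)\to\mathbb R^q$ with
$$(\gamma(w,t),w)\in Z,\qquad |\gamma(w,t)-a|<t.$$
Where $\gamma$ is $C^1$, the vector $(\partial\gamma/\partial w_i,e_i)$ is tangent to $Y$, so $|\partial\gamma/\partial w_i|_\infty\ge\varepsilon$. By cell decomposition there is an open cell $\{w\in U',\ 0<t<\eta(w)\}$ on which $\gamma$ is $C^1$ and $\pm\partial\gamma_j/\partial w_i\ge\varepsilon$, for one fixed $j$ and one fixed sign.

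Take a compact segment in $U'$ parallel to $e_i$, of length $\ell>0$. For all small $t$, the function $\gamma_j(\cdot,t)$ varies by at least $\varepsilon\ell$ along it. It also varies by at most $2t$. This contradiction proves the claim.

Thus, for $x$ near $a$ with $\Phi(x)\in Y$, the space $T_{\Phi(x)}Y$ contains vectors $(\xi_i,e_i)$ with $|\xi_i|_\infty<\varepsilon$, for $i=1,\dots,p$. Modulo the image of $d\Phi(x)$ they equal $(0,\,e_i-dh(x)\xi_i)$. Since $dh$ is bounded near $a$, these span $0\times\mathbb R^p$ when $\varepsilon$ is small. ∎

## 3. O-minimality

A *patch* of dimension $d$ is a nonempty basic set $M\subseteq I^q$ that is a $d$-dimensional $C^1$ submanifold of $\mathbb R^q$ and has the following properties.

- **(P1)** The orthogonal projection onto $T_xM$ agrees on $M$ with a basic map of $x$.
- **(P2)** There is a basic set $M^\partial$ of dimension less than $d$ such that $M\cup M^\partial$ is compact.
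- **(P3)** There is a $C^1$ function $\sigma:M\to\mathbb R$ with compact sublevel sets whose gradient along $M$ agrees with a basic map.

**Lemma 3.1.** *Every basic set is a finite union of patches. A basic set with zero $d$-dimensional Hausdorff measure has dimension less than $d$.*

*Proof.* Take a chart for the basic set $A$ at $a\in I^q$. Partition $X$ into $C$-definable $C^1$ cells $Y$, and partition each $\overline Y\setminus Y$ into such cells. By Lemma 2.2, $\Phi$ is transverse to all these cells on some open ball $B(a,r_0)$. So each
$$N_Y=\Phi^{-1}(Y)\cap B(a,r_0)$$
is empty or a $C^1$ submanifold of dimension $d_Y=\dim Y-p$. By compactness of $I^q$, every basic set is therefore a finite union of $C^1$ submanifolds. This proves the second assertion.

Choose $r\in(0,r_0)$ such that the sphere $|x-a|=r$ has measure zero in each nonempty $N_Y$. Only countably many $r$ fail. We show that $M=N_Y\cap B(a,r)$ is a patch if it is nonempty.

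We have $T_xM=d\Phi(x)^{-1}(T_{\Phi(x)}Y)$, which gives (P1). For (P2) take
$$M^\partial=\big(\Phi^{-1}(\overline Y)\cap\overline{B(a,r)}\big)\setminus M .$$
The part of $M^\partial$ in $\Phi^{-1}(\overline Y\setminus Y)$ has dimension less than $d_Y$, by transversality and the frontier inequality. The rest is a basic null subset of $N_Y$, so it too has dimension less than $d_Y$. For (P3), take a definable $C^1$ diffeomorphism $\chi:Y\to\mathbb R^e$ and put
$$\sigma(x)=|\chi(\Phi(x))|^2+\frac1{r^2-|x-a|^2}.$$
Finitely many of the balls $B(a,r)$ cover $I^q$. ∎

**Lemma 3.2.** *Let $A\subseteq I^q$ be basic with $\dim A\le d$, and let $\pi:\mathbb R^q\to\mathbb R^m$ be a coordinate projection.*

*(i) $A$ is a finite union of patches such that $\pi$ has constant rank on each one of dimension $d$.*

*(ii) There are finitely many patches $M_i\subseteq A$ such that each $\pi|M_i$ is an immersion and $\pi(A)=\bigcup_i\pi(M_i)$.*

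*Proof.* (i) Write $A$ as a finite union of patches. Split each patch $M$ of dimension $d$ according to the rank of $\pi|T_xM$. The parts are basic by (P1), so they are finite unions of patches. The new patches of dimension $d$ are open in $M$, so $\pi$ has constant rank on them.

(ii) We use induction on $d$, the empty set being trivial. By (i) it suffices to treat a patch $M$ of dimension $d$ on which $\pi$ has constant rank less than $d$. For $u\in\mathbb R^q$ put
$$M_u=\{x\in M:\ \nabla\sigma(x)+u\ \perp\ T_xM\cap\ker\pi\}.$$
This set is basic. Each nonempty fibre of $\pi|M$ is a closed submanifold of $M$. By (P3), the function $\sigma(x)+\langle u,x\rangle$ attains a minimum on it. Hence $\pi(M_u)=\pi(M)$.

For fixed $x$, the $u$ with $x\in M_u$ form a proper affine subspace. By Fubini's theorem, $M_u$ is null in $M$ for almost every $u$. For such $u$ we have $\dim M_u<d$ by Lemma 3.1, and the induction hypothesis applies. ∎

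An *$\mathcal E$-set* is a coordinate projection of a basic set. Basic sets remain basic when we add dummy variables or substitute variables for variables. Hence any set defined from $\mathcal E$-sets using $\wedge$, $\vee$ and $\exists y\in I$ is an $\mathcal E$-set.

**Lemma 3.3.** *An $\mathcal E$-set $E\subseteq I^m$ is contained in a compact $\mathcal E$-set of the same dimension. Its boundary in $\mathbb R^m$ is contained in a compact $\mathcal E$-set of dimension less than $m$.*

*Proof.* Write $E=\bigcup\pi(M_i)$ as in Lemma 3.2(ii), so that $\dim E=\max\dim M_i$. The set $\bigcup\pi(M_i\cup M_i^\partial)$ proves the first assertion.

If $\dim M_i=m$, then $\pi(M_i)$ is open. So the boundary of $E$ lies in
$$\bigcup_{\dim M_i<m}\pi(M_i)\ \cup\ \bigcup_i\pi(M_i^\partial).$$
This is an $\mathcal E$-set of dimension less than $m$. Apply the first assertion to it. ∎

Call a subset of $I^m$ *thin* if omitting some one coordinate maps it homeomorphically onto its image.

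**Proposition 3.4.** *Given $\mathcal E$-sets $E_1,\dots,E_s\subseteq I^m$, there is a finite partition of $I^m$ into connected $\mathcal E$-sets, each thin or open in $\mathbb R^m$, such that every $E_i$ is a union of pieces.*

*Proof.* The case $m=0$ is trivial. Assume the statement for $m$, and let $E_i\subseteq I^{m+1}$.

*Step 1: thin sets.* Let $Z\subseteq I^{m+1}$ be an $\mathcal E$-set that is thin via the projection $\rho$. Apply the induction hypothesis to $\rho(Z)$ and the sets $\rho(Z\cap E_i)$, and pull the pieces back to $Z$. This partitions $Z$ into connected thin $\mathcal E$-sets, each contained in or disjoint from each $E_i$.

*Step 2: a covering.* By Lemma 3.3 there is a compact $\mathcal E$-set $K$ of dimension at most $m$ that contains $I^m\times\{-1,1\}$ and the boundaries of all $E_i$. By Lemma 3.2(ii), $K$ is the projection to the first $m+1$ coordinates of a basic set $A$ with $\dim A\le m$.

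Let $\pi$ be the projection to the first $m$ coordinates, and decompose $A$ by Lemma 3.2(i) with $d=m$. Call a patch *regular* if its dimension and the rank of $\pi$ on it both equal $m$. The sets $\pi(M^\partial)$ for regular $M$, and $\pi(M)$ for the other patches, have dimension less than $m$. By Lemma 3.3 they lie in a compact $\mathcal E$-set $T$ with $\dim T<m$.

Over $\mathbb R^m\setminus T$, the map $\pi$ on each regular patch is a local homeomorphism, and it is proper by (P2). It is therefore a finite covering, possibly with empty fibres. So, locally over $\mathbb R^m\setminus T$, the set $K$ is a finite union of graphs of continuous functions. Moreover the cardinality of the fibre $K_x\subseteq I$ is at most the total number of sheets, which is locally constant. By induction $I^m\setminus T$ has finitely many components. Hence $|K_x|\le N$ on $I^m\setminus T$, for some $N$.

*Step 3: graphs and bands.* Apply the induction hypothesis to $T$ and the $\mathcal E$-sets
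$$\{x:\ \exists y_1<\dots<y_l\text{ in }K_x\},\qquad 1\le l\le N.$$
If a piece $P$ is thin, so is $P\times I$, and Step 1 applies.

If a piece $P$ is open, it misses $T$, and $|K_x|$ has a constant value $l$ on $P$. List $K_x$ as $-1=\xi_1(x)<\dots<\xi_l(x)=1$. The $\xi_j$ are continuous. Indeed, near $x_0\in P$ the values of the local continuous functions from Step 2 form $l$ nonempty clusters around the points of $K_{x_0}$. Since $|K_x|=l$, each cluster is a single point.

The graphs of the $\xi_j$ and the open bands between consecutive graphs are $\mathcal E$-sets. They are defined by
$$x\in P\ \wedge\ \exists y_1<\dots<y_l\text{ in }K_x\ \ (y=y_j),$$
and by the same formula with $y_j<y<y_{j+1}$. The graphs are thin, so Step 1 applies to them. Each band is open and connected and misses the boundary of every $E_i$. So it is contained in or disjoint from every $E_i$. ∎

*Proof of Theorem 1(a).* By Proposition 3.4, $\mathcal E$-sets have finitely many components and are closed under complementation in $I^m$. Apply $\theta(t)=t/\sqrt{1+t^2}$ coordinatewise, and consider the sets $E\subseteq\mathbb R^m$ for which $\theta(E)$ is an $\mathcal E$-set. This class is closed under Boolean operations, products, permutations of coordinates and projections. It contains the $S$-definable sets and the graphs of the restricted $D^\alpha f_\lambda$. Hence it contains every $S_F$-definable set, and $S_F$ is o-minimal. ∎

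Since $\theta$ is semialgebraic, it also follows that every $S_F$-definable subset of $I^m$ is an $\mathcal E$-set.

## 4. Growth: proof of Theorem 1(b)

Let $v\in\mathbb R^p$ be independent over $C$. We first record:

> $(*)$ A $C$-definable set $Z\subseteq(0,\infty)\times\mathbb R^p$ with $\dim Z\le p$ misses a neighbourhood of $(0,v)$.

Indeed, the $w$ with $Z_w$ infinite form a $C$-definable set of dimension less than $p$. So $Z_v$ is finite, and Lemma 2.2(i) applies.

Let $g:(0,1)\to(0,1)$ be $S_F$-definable. Its graph is an $\mathcal E$-set of dimension $1$. By Lemma 3.2(ii) it is the projection to the first two coordinates of a basic set $A$ of dimension $1$. Choose a convergent sequence $x^k\to a$ with $x^k\in A$ whose first coordinates $t_k$ tend to $0$. Take a chart for $A$ at $a$, and put $w_k=h(x^k)$ and $v=h(a)$. Then $w_k\to v$.

After passing to a subsequence, all $\Phi(x^k)$ lie in one $C$-definable $C^1$ cell $Y\subseteq X$. By Lemma 2.2(ii), near $a$ the set $\Phi^{-1}(Y)\subseteq A$ is a nonempty manifold of dimension $\dim Y-p$. Thus $\dim Y\le p+1$. Put
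$$Y'=\{(x_1,w,x_2):(x,w)\in Y,\ x_1>0,\ x_2>0\}.$$
The points $(t,w)$ over which $Y'$ has infinite fibre form a set of dimension at most $p$. By $(*)$, this set does not contain $(t_k,w_k)$ for large $k$. Decompose $Y'$ into $C$-definable cells and pass to a further subsequence. The points $(t_k,w_k,g(t_k))$ then lie in one cell, which must be a graph. Extending by $1$, we get a $C$-definable $G:(0,\infty)\times\mathbb R^p\to(0,\infty)$ with
$$g(t_k)=G(t_k,w_k). \tag{2}$$

Apply $(*)$ to the discontinuity set of $G$. It shows that $G$ is continuous on $(0,\varepsilon]\times U$ for some $\varepsilon>0$ and some compact box $U$ with $v$ in its interior. The function $G_0(t)=\min_{w\in U}G(t,w)$ is positive and $S$-definable. By (2), $g(t_k)\ge G_0(t_k)$ for large $k$. Since $S_F$ is o-minimal, $g\ge G_0$ near $0$. Taking $g(t)=1/(2+|\varphi(1/t)|)$ bounds any given $S_F$-definable $\varphi$ near $+\infty$.

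Now let $S$ be polynomially bounded, and let $g(t)=t^s$ with $s>0$. By Miller's theorem [Mi], a positive definable germ is asymptotic to a constant multiple of a definable power function. So $G(t,v)\sim ct^{s'}$ as $t\to0$, with $c>0$ and $t^{s'}$ definable in $S$.

In fact $t^{s'}$ is $\emptyset$-definable. To see this, embed it in a $\emptyset$-definable family. The exponents of the power functions in that family form a $\emptyset$-definable set. This set is finite, since otherwise differentiation in the exponent would define $\log$. So $s'\in\operatorname{dcl}(\emptyset)$, and $t^{s'}$ can be singled out in the family without parameters.

Choose rationals $0<c_1<c<c_2$. By Lemma 2.2(i), the $C$-definable set where $G(t,w)\notin[c_1t^{s'},c_2t^{s'}]$ misses a neighbourhood of $(0,v)$. Then (2) forces $s=s'$. ∎

## 5. Genericity

*Proof of Theorem 2.* Write $f_\lambda$ for the members of $F_0+F$, and use for them the corrections $g_k$ chosen for $F_0$.

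Fix $q,m\ge1$ and a finite $\Lambda_0\subseteq\Lambda$. In every variable use the node list $x_1,\dots,x_q$, with each entry repeated $m$ times. Let $h_F(x)\in\mathbb R^p$ list all Newton coefficients of the $f_\lambda^{[k]}$ with $\lambda\in\Lambda_0$. Here $p=\sum_{\lambda\in\Lambda_0}(qm)^{n_\lambda}$, and $k$ is fixed so large that $h_F$ is $C^{q+1}$. Put $\Phi_F(x)=(x,h_F(x))$. Consider the condition:

> **(T)** For all $q,m,\Lambda_0$, the map $\Phi_F$ is transverse to every $\emptyset$-definable $C^{q+1}$ cell in $\mathbb R^{q+p}$.

*Step 1: (T) holds on a large set.* Fix $q,m,\Lambda_0$, such a cell $Y$, and a compact $K\subseteq Y$. Let $\mathcal B$ be the set of $F$ for which transversality fails at some $x$ with $\Phi_F(x)\in K$. These $x$ lie in a fixed compact set $K'$, and $\mathcal B$ is closed. Since $L$ is countable, the set where (T) fails is a countable union of such sets $\mathcal B$.

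The map $F\mapsto h_F(x)$ is affine. Call a finite-dimensional subspace $W\subseteq\mathcal F$ *ample* if the linear part of this map sends $W$ onto $\mathbb R^p$ for all $x$ near $K'$. For ample $W$ and any $F$, the map $(x,G)\mapsto\Phi_{F+G}(x)$, with $G\in W$, is a $C^{q+1}$ submersion for $x$ near $K'$. By the parametric transversality theorem,
$$\{G\in W:F+G\in\mathcal B\}\ \text{ is Lebesgue null for every }F. \tag{3}$$

By Newton interpolation, the families of polynomials of degree less than $qm$ in each variable, indexed by $\Lambda_0$, form an ample space. So (3) shows that $\mathcal B$ is nowhere dense and shy. Countable unions of shy sets are shy, and their complements are prevalent [HSY].

Let $\gamma$ be a Gaussian measure on $\mathcal F$ with full support. Its Cameron–Martin space $H$ is dense, and translation by elements of $H$ preserves $\gamma$-null sets [Bo, Chapters 2–3]. Ampleness survives a small perturbation of a basis, so there is an ample $W\subseteq H$. By (3) and Fubini's theorem, $\gamma(\mathcal B-G)=0$ for almost every $G\in W$. Hence $\gamma(\mathcal B)=0$.

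*Step 2: (T) implies freeness.* Given a finite set $B$ of pairs $(\lambda,b)$, let $\Lambda_0$ contain their indices. Let $a=(a_1,\dots,a_q)$ list the distinct coordinates of their points. For each $m$, the point $\Phi_F(a)$ lies in a $\emptyset$-definable $C^{q+1}$ cell of dimension $\operatorname{rk}\Phi_F(a)$. Transversality forces this dimension to be at least $p$.

By (1) and (D2), $\Phi_F(a)$ is definable over $a$ and the $p$ numbers
$$D^\beta f_\lambda(b),\qquad \lambda\in\Lambda_0,\quad b\in\{a_1,\dots,a_q\}^{n_\lambda},\quad \text{all }\beta_j<m.$$
So these numbers have rank at least $p-q$. As this holds for every $m$, a maximal independent subfamily of their union over $m$ omits at most $q$ members. This proves (a).

*Step 3: (T) implies (b).* Call a basic map or set *pure* if its definable data are $\emptyset$-definable and its terms have only variables as arguments. We repeat Section 3 with pure data. Parameters entered there in only two places.

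The first is the choice of charts and balls in Lemma 3.1. By (1) and (D3), a pure basic set equals $\Phi_F^{-1}(X)$ for suitable $m,\Lambda_0$ and a $\emptyset$-definable $X\subseteq I^q\times\mathbb R^p$. By (T), no ball is needed. For each cell $Y$ of a $\emptyset$-definable $C^{q+1}$ decomposition of $X$, take
$$M=\Phi_F^{-1}(Y),\qquad M^\partial=\Phi_F^{-1}(\overline Y\setminus Y),\qquad \sigma=|\chi\circ\Phi_F|^2,$$
with $\chi$ $\emptyset$-definable. If $M$ is nonempty, it is a patch with pure data.

The second is the vector $u$ in Lemma 3.2. The $u$ for which $M_u$ has interior in $M$ form a null set. This set is definable in $S_{F_0+F}$, which is o-minimal by Step 2 and Theorem 1. So it is nowhere dense, and we may take $u\in\mathbb Q^q$.

Thus Proposition 3.4 holds for projections of pure basic sets. As in the proof of Theorem 1(a), every $\emptyset$-definable set of $S_{F_0+F}$ is then defined by a formula $\exists y\,\psi(x,y,\tau(y))$. Here $\psi$ is an $L$-formula and $\tau$ is a tuple of terms without constants. If $\operatorname{Th}(S)$ is model complete, $\psi$ can be taken existential. This proves (b). ∎

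*Proof of Corollary 3.* (a) Enumerate $\mathbb Q\cap(-1,1)$ without repetition as $r_1,r_2,\dots$, and put
$$f_0(x)=\sum_{j\ge1}\frac{\max(0,x-r_j)^j}{j!}.$$
The sum of the first $k$ terms is $\emptyset$-definable and the remainder is $C^k$. So $f_0$ is smooth modulo $S$, and it is not $C^j$ near $r_j$. For generic smooth $f$, Theorem 2 applies to $f_0+f$, which is smooth on no subinterval of $I$.

(b) Let $\omega(x)=e^{-1/x^2}\sin(1/x)$, with $\omega(0)=0$. This function is smooth, and no o-minimal structure defines $\omega|I$. Let $R_k$ be the set of $(f_1,\dots,f_k)\in C^\infty(\mathbb R)^k$ such that $(f_i+\epsilon_i\omega)_i$ is free for all $\epsilon\in\{0,1\}^k$. It is comeagre by Theorem 2. By Mycielski's theorem [Ke, 19.1], there is a Cantor set $P\subseteq C^\infty(\mathbb R)$ such that, for all $k$, every $k$-tuple of distinct elements of $P$ lies in $R_k$.

Freeness depends only on finite subfamilies. So for each $\epsilon:P\to\{0,1\}$ the family $(f+\epsilon(f)\omega)_{f\in P}$ is free, and gives an o-minimal expansion of $S$. A common expansion of two of these defines $\omega|I$. ∎

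**Remark 5.1.** By Zorn's lemma there is an o-minimal $S$ whose collection of definable sets is maximal. For this $S$, the $f\in C^\infty(\mathbb R)$ with $S_f$ o-minimal are exactly those with $f|I$ definable. They form a linear subspace $V$ disjoint from $V+\omega$. So $V$ is neither comeagre nor prevalent, and Theorem 2 fails for this $S$.

## 6. Analytic functions and flows

A *weight* is a sequence $1\le\mu_1\le\mu_2\le\cdots$. Put $m_0=1$ and $m_k=\mu_1\cdots\mu_k$. For open $U\subseteq\mathbb R^n$, let $C^\mu(U)$ consist of the smooth $g$ such that on each compact subset of $U$, for some $A\ge1$,
$$|\partial^\alpha g|\le A^{|\alpha|+1}\,|\alpha|!\;m_{|\alpha|}\qquad\text{for all }\alpha. \tag{4}$$
Let $\mathcal Q^\mu$ be the union over $j\ge0$ of the classes given by the shifted weights $(\mu_{k+j})_k$. It contains the analytic functions and is closed under differentiation and composition. Call $\mu$ *quasianalytic* if $\sum_k1/(k\mu_k)=\infty$. We use the following theorem, applied to the strongly log-convex sequence $k!\,m_k$.

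**Theorem [RSW].** *If $\mu$ is quasianalytic, the expansion $\mathbb R_\mu$ of the real field by the restrictions of the functions in $\mathcal Q^\mu$ to compact boxes in their domains is o-minimal and polynomially bounded.*

The constant weight $1$ gives $\mathbb R_{\rm an}$.

**Proposition 6.1.** *Let $\nu$ be a quasianalytic weight. For a comeagre set of $F\in\mathcal F$ there is a quasianalytic weight $\mu\ge\nu$ such that $f_\lambda\in C^\mu(\mathbb R^{n_\lambda})$ for all $\lambda$.*

*Proof.* Assume $\Lambda\subseteq\mathbb N$. With $\max\emptyset=0$, put
$$a_k(F)=\max\Big\{\frac{|\partial^\alpha f_\lambda(x)|}{k!}:\ \lambda\le k,\ |\alpha|=k,\ x\in[-k,k]^{n_\lambda}\Big\},$$
$$\mu_k(F)=\max\big(\nu_k,a_1(F),\dots,a_k(F)\big).$$
Then $\mu(F)$ is a weight and $a_k\le\mu_k\le m_k$. So every $f_\lambda$ lies in $C^{\mu(F)}$.

Each $\mu_k$ is continuous on $\mathcal F$. Hence
$$\Big\{F:\sum_k\frac1{k\mu_k(F)}=\infty\Big\}=\bigcap_{N}\bigcup_{l}\Big\{F:\sum_{k\le l}\frac1{k\mu_k(F)}>N\Big\}$$
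is a $G_\delta$ set. Suppose all $f_\lambda$ are polynomials and all but finitely many are zero. Then $a_k(F)=0$ for large $k$, so $\mu_k(F)\le c\nu_k$ for some $c$, and the series diverges. Such $F$ are dense. ∎

Stability of these classes under flows is due to Komatsu [Ko]. We include a proof of the form we need.

**Lemma 6.2.** *The flow $(t,x)\mapsto\varphi_t(x)$ of a vector field $X$ of class $C^\mu$ is of class $C^\mu$ on its domain.*

*Proof.* Replacing $X$ by the field $(s,x)\mapsto(0,sX(x))$, we need only treat the time-one map. Let $n$ be the dimension, and use the maximum norm. Let $x_0$ range over a compact subset of the domain of $\varphi_1$. The trajectories stay in a compact set, on which the components of $X$ satisfy (4).

Fix $k\ge2$ and put $\rho=(\mu_2\cdots\mu_k)^{1/(k-1)}$. Then $m_j\le\mu_1\rho^{j-1}$ for $1\le j\le k$. Let $P_t(z)$ be the Taylor polynomial of degree $k$ of $X$ at $\varphi_t(x_0)$, without its constant term. For $z\in\mathbb C^n$ with $|z|\le r:=1/(2nA\rho)$,
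$$|P_t(z)|\le\sum_{j=1}^kA\,(nA|z|)^jm_j\le\kappa|z|,\qquad \kappa=2nA^2\mu_1 .$$
By Gronwall's inequality, the time-one map of $\dot z=P_t(z)$ is holomorphic on $|z|<re^{-\kappa}$ and bounded there by $r$.

This map has the same $k$-jet at $0$ as $z\mapsto\varphi_1(x_0+z)-\varphi_1(x_0)$, because the two differential equations differ by $O(|z|^{k+1})$. For $|\alpha|=k$, Cauchy's estimates give
$$|\partial^\alpha\varphi_1(x_0)|\le k!\,e^{\kappa k}r^{1-k}\le e^{\kappa k}(2nA)^{k-1}\,k!\,m_k .$$
The constants $A$ and $\kappa$ do not depend on $k$ or $x_0$. ∎

*Proof of Theorem 4.* Take $\mu$ from Proposition 6.1 with $\nu=1$. By Lemma 6.2, applied to the shifted weights, all the functions in the statement lie in $\mathcal Q^\mu$. So $\mathbb R_\mu$ is the required structure. Its Pfaffian closure is o-minimal [Sp] and defines $\exp$. ∎

The same proof works over any prescribed quasianalytic $\mathbb R_\nu$ in place of $\mathbb R_{\rm an}$. We do not claim an almost-everywhere version of Theorem 4.

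Finally, we carry the subanalyticity criterion for distances used by Agrachev and Gauthier [AG] over to generic smooth vector fields. Let $X_1,\dots,X_r$ be bracket-generating vector fields on $\mathbb R^n$, and fix $x_0$. For a control $u\in L^2([0,1],\mathbb R^r)$, let $\operatorname{End}(u)$ be the endpoint of the solution of $\dot x=\sum u_iX_i(x)$ starting at $x_0$. The Carnot–Carathéodory distance from $x_0$ is
$$d(y)=\inf\{\|u\|_{L^2}:\operatorname{End}(u)=y\}.$$
A control is *singular* if it is a critical point of $\operatorname{End}$.

**Corollary 6.3.** *Suppose the coefficients of the $X_i$ form a family in the comeagre set of Theorem 4. Let $K$ be a compact semialgebraic subset of a relatively compact ball $\{d<R\}$. If no minimizing control ending in $K$ is singular, then $d|K$ is definable in a polynomially bounded o-minimal structure.*

*Proof.* We use three standard facts about smooth bracket-generating systems [ABB]:

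1. $\operatorname{End}$ is $C^1$ on its open domain.
2. Every point of $K$ is reached by a minimizing control, and these controls form a compact subset of $L^2$.
3. A nonsingular minimizer $u$ has a Lagrange multiplier $\eta$, with $\eta\circ d\operatorname{End}(u)=\langle u,\cdot\rangle$. Its trajectory is the projection of the integral curve of the Hamiltonian $H(x,\xi)=\frac12\sum\langle\xi,X_i(x)\rangle^2$ that ends at $(\operatorname{End}(u),\eta)$.

Since $d\operatorname{End}(u)$ is onto, $\eta$ is unique and depends continuously on $u$. So the initial covectors of the minimizers ending in $K$ form a compact set. Cover it by a finite union $P$ of compact boxes of covectors at $x_0$ for which the Hamiltonian flow exists up to time one.

Let $\operatorname{Exp}:P\to\mathbb R^n$ be the projection of the time-one map. By Theorem 4 it is definable in $\mathbb R_\mu$. Each $\xi\in P$ gives a control of squared norm $2H(x_0,\xi)$ ending at $\operatorname{Exp}(\xi)$. Hence, for $y\in K$,
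$$d(y)^2=\min\{2H(x_0,\xi):\ \xi\in P,\ \operatorname{Exp}(\xi)=y\},$$
which is definable in $\mathbb R_\mu$. ∎
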